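\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\NZ}{\mathbb Z}
\newcommand{\NR}{\mathbb R}
\newcommand{\Ng}{\mathfrak g}
\newcommand{\Nt}{\mathfrak t}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CO}{\mathcal O}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Basic gerbe over compact simple groups\\ from a Coxeter element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short construction, the same for all Cartan types, of
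finite-dimensional bundle gerbes with connection over a compact connected
simple Lie group at every admissible level. This reproves the theorem of
Gaw\c{e}dzki and Reis. Their cohomological equation and its case-by-case
solution are replaced by one bilinear form attached to a Coxeter element.
\end{abstract}

\section{Introduction}

The Wess--Zumino amplitude of a WZW model is the holonomy of a bundle gerbe
\cite{Murray,MS,GR0} whose curvature is $k$ times the Cartan 3-form of the
target group. A gerbe with the least possible level $k>0$ is called basic. For
a simply connected compact simple group $G$, Meinrenken \cite{M1} built it from
finite-dimensional Lie-theoretic data. Gaw\c{e}dzki and Reis \cite{GR} did the
same for every quotient $G/Z$ by a central subgroup, at the levels found earlier
in ref.~\cite{FGK}, see also \cite{KS,TL}. They lift the elements of $Z$ to the
normalizer of a maximal torus and derive a 3-cocycle from the failure of the
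lifts to multiply. They then compute this cocycle with matrices, separately for
$A_r,B_r,C_r,D_r,E_6,E_7$, and trivialize it. The later treatments
\cite{Gaw,Krepski} rest on that computation. Brylinski's gerbes \cite{Bryl} are
defined uniformly, as sheaves of groupoids, but they are equivariant under
conjugation, which the basic gerbe over $G/Z$ often cannot be \cite{Krepski}.

The proof given here needs neither the 3-cocycle nor the matrices. We first
realize the lines of the gerbe over $G$ as spaces of homomorphisms, so that the
product is composition. We then let the lattice $\Lambda=\exp^{-1}(Z)$ act in
place of $Z$. With lifts obtained from a Coxeter element $c$, this is a strict
action. The only obstacle to passing to the quotient is the phase
$\ee^{2\pi\ii k\la\lambda,(1-c)^{-1}\mu\ra}$, with $\lambda\in\Lambda$ and $\mu$
in the coroot lattice, and at admissible levels an upper triangular
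bicharacter of $\Lambda$ removes it.

Several ingredients are borrowed. The submersion and the curving are those of
refs.~\cite{M1,GR}. Line bundles on flag manifolds also underlie the construction
in ref.~\cite{Bryl}. Our lifts lie in Kostant's torus in apposition \cite{K1}.
Meinrenken \cite[Sect.~2]{M2} used the same lifts to express the phases in
Verlinde formulas through $c$, and related lifts to loop groups appear in
ref.~\cite{Li}. Bicharacters of $\Lambda$ with partly prescribed values occur
in Toledano Laredo's classification of central extensions of loop groups
\cite{TL}. What we add is the strict action on the gerbe and the resulting closed
formula for the quotient. The proof assumes only the textbook theory of compact
groups \cite{Bou} and the two general facts about gerbes recalled below.

\section{Gerbes on simply connected compact groups}

Line bundles are hermitian and connections are unitary. We normalize curvatures
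so that the connection $d-2\pi\ii A$ has curvature $dA$.

\begin{definition}[\cite{Murray}]
A gerbe of curvature $H$ over a manifold $M$ consists of
\begin{enumerate}
\item a surjective submersion $\pi:Y\to M$ and a 2-form $B$ on $Y$, the curving,
with $dB=\pi^*H$;
\item a line bundle with connection $L$ over $Y\times_MY$, of curvature
$p_2^*B-p_1^*B$;
\item an associative product $L(y,y')\otimes L(y',y'')\to L(y,y'')$ which is an
isomorphism of line bundles with connection over $Y\times_MY\times_MY$.
\end{enumerate}
\end{definition}

\noindent
The curvature of a gerbe has integer periods. The stable isomorphism classes of
gerbes of a given curvature, if there are any, form a torsor over $H^2(M,U(1))$,
which acts by tensoring with flat gerbes \cite{Murray,MS,GR0}. These two facts
will serve only to show that the construction misses no gerbe.

Let $G$ be a compact, connected, simply connected simple group of rank $r$, with
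maximal torus $T$ and Lie algebras $\Ng\supset\Nt$. Roots are real linear forms
on $\Nt$, with $\ee^x$ acting on a root space by $\ee^{2\pi\ii\alpha(x)}$. The
coroot lattice $Q^\vee$ is the kernel of $\exp:\Nt\to T$ and the coweight lattice
$P^\vee$ is the preimage of the center. The invariant scalar product is normalized
so that short coroots have square length $2$. Since
$\la\alpha^\vee,x\ra=\frac12\la\alpha^\vee,\alpha^\vee\ra\,\alpha(x)$,
\begin{equation}\label{int}
\alpha(x)\in\NZ\ \Longrightarrow\ \la\alpha^\vee,x\ra\in\NZ,
\qquad\text{in particular}\qquad \la Q^\vee,P^\vee\ra\subset\NZ .
\end{equation}
Let $\theta$ be the left Maurer--Cartan form. The bi-invariant form
$H=\frac16\la\theta,d\theta\ra$ represents a generator of $H^3(G,\NZ)$, and
$2\pi H$ is the form $\frac1{12\pi}\operatorname{tr}(g^{-1}dg)^3$ of
ref.~\cite{GR}. For $G$-valued maps $g_1,g_2$, substituting
$(g_1g_2)^*\theta=\Ad_{g_2}^{-1}(g_1^{-1}dg_1+dg_2\,g_2^{-1})$ gives the
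Polyakov--Wiegmann identity
\begin{equation}\label{PW}
(g_1g_2)^*H=g_1^*H+g_2^*H+\tfrac12\,d\la g_1^{-1}dg_1,\,dg_2\,g_2^{-1}\ra .
\end{equation}

Let $\CA\subset\Nt$ be the closed Weyl alcove, with vertices $v_0,\dots,v_r$.
Every $g\in G$ can be written as $f\ee^xf^{-1}$ with a unique $x\in\CA$. We call
such an $f$ a \emph{frame} of $g$. Let $\CA_i\subset\CA$ be the set where the
$i$-th barycentric coordinate is positive, $\CO_i$ the set of conjugates of
elements of $\exp\CA_i$, and $\CO_I=\bigcap_{i\in I}\CO_i$. The elements $\ee^x$
with $x$ in the open face spanned by the $v_i$, $i\in I$, have a common centralizer
$G_I\supset T$. It is connected, and its roots are those that take one and the same
integer value at all these vertices. Hence $G_J\subset G_I$ for $J\supset I$, the
groups $G_i$ are semisimple, and $G_{ij}$ fixes $v_i-v_j$. The flag manifolds
$G_I/T$ are connected and simply connected. All frames $f$ of an element
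$g\in\CO_I$ lie in one coset
\[
F_I(g)=fG_I .
\]
The following lemma is due to Meinrenken \cite{M1}. A proof is included in
Appendix~A.

\begin{lemma}\label{curving}
The sets $\CO_i$ form an open cover of $G$, and the maps $F_I:\CO_I\to G/G_I$ are
smooth. There is a 2-form $B_i$ on $\CO_i$ with $dB_i=H$ whose pullback by
$(f,x)\mapsto f\ee^xf^{-1}$ to $G\times\CA_i$ is
\begin{equation}\label{beta}
\beta_i=\tfrac12\la\Ad_{\ee^x}\theta,\theta\ra+\la x-v_i,d\theta\ra,
\qquad\theta=f^{-1}df .
\end{equation}
\end{lemma}

\noindent
Forms on $\CO_I$ are determined by such pullbacks, because the map is a submersion
over the dense set of regular elements. We fix an integer $k$ and set
\[
Y_i=\{(i,g,h)\mid g\in\CO_i,\ h\in F_i(g)\},\qquad Y=\bigsqcup_iY_i,\qquad
\pi(i,g,h)=g,\qquad B|_{Y_i}=k\,\pi^*B_i .
\]

To construct $L$, we attach a line bundle to each point of $Y$. Let
$\widetilde G_i$ be the universal cover of $G_i$, with exponential map $\exp_i$.
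The preimage of $T$ in $\widetilde G_i$ is $\exp_i\Nt$, and the kernel of
$\exp_i|_{\Nt}$ is spanned by the coroots of $G_i$. By (\ref{int}), these have
integer products with $v_i$. There is thus a line bundle $E_i$ over
$G\times(G_i/T)$ whose sections are the functions $\psi$ on
$G\times\widetilde G_i$ with the following transformation law and connection:
\begin{equation}\label{E}
\psi(h,\gamma\exp_ix)=\ee^{2\pi\ii k\la v_i,x\ra}\,\psi(h,\gamma),\qquad
\nabla=d-2\pi\ii k\,\la v_i,f^{-1}df\ra,\qquad f=h\gamma .
\end{equation}
In products such as $h\gamma$, the element $\gamma$ is first projected to $G$.
For $v\in\Nt$, let $\omega_v$ be the closed 2-form on $G/T$ that pulls back to
$\la v,d\theta\ra$. The curvature of $E_i$ is the pullback of $k\,\omega_{v_i}$ by
$(h,\gamma T)\mapsto h\gamma T$. For $y=(i,g,h)$, this map identifies
$\{h\}\times(G_i/T)$ with $F_i(g)/T$. We denote by $E_y$ the restriction of $E_i$,
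viewed as a bundle over $F_i(g)/T$. For $y=(i,g,h)$ and $y'=(j,g,h')$ we define
\begin{equation}\label{L}
L(y,y')=\{\text{parallel homomorphisms }E_{y'}\to E_y\text{ over }F_{ij}(g)/T\}.
\end{equation}

Let us check that these spaces form the required bundle. The triples $(y,y',p)$
with $p\in F_{ij}(g)/T$ form a fiber bundle $X_{ij}\to Y_i\times_GY_j$ with fiber
$G_{ij}/T$. Pull back $E_i$ and $E_j$ to $X_{ij}$ by the maps $(h,h^{-1}p)$ and
$(h',h'^{-1}p)$. Then $\Hom(E_j,E_i)$ has curvature $k\,p^*\omega_{v_i-v_j}$. Since
$G_{ij}$ fixes $v_i-v_j$, the form $\omega_{v_i-v_j}$ descends to $G/G_{ij}$, and
by (\ref{beta}) its pullback by $F_{ij}$ is $B_j-B_i$. The curvature therefore
comes from the form $p_2^*B-p_1^*B$ on the base. Over a ball in the base, write
this form as $dA$. The preimage of the ball in $X_{ij}$ is connected and simply
connected, so $\Hom(E_j,E_i)$ is isomorphic there to the trivial bundle with
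connection $d-2\pi\ii A$. Hence (\ref{L}) is a line bundle with connection, of
curvature $p_2^*B-p_1^*B$, whose pullback to $X_{ij}$ is $\Hom(E_j,E_i)$.

The product is composition. On the analogous bundle $X_{ijl}$ over
$Y_i\times_GY_j\times_GY_l$, the three copies of $L$ pull back to the three
$\Hom$-bundles. Composition is a parallel unitary isomorphism between them, so it
descends along the connected fibers. It is associative, as one sees by evaluating
at the point $fT$ for a frame $f$ of $g$. We have obtained a gerbe $\CG=(Y,B,L)$ of
curvature $kH$ over $G$.

We shall use a coordinate form of (\ref{L}). A section $\ell$ of $\Hom(E_j,E_i)$
is described by the numbers $\ell(\gamma,\gamma')$, defined for
$h\gamma=h'\gamma'=f\in F_{ij}(g)$ by
$(\ell\psi)(h,\gamma)=\ell(\gamma,\gamma')\,\psi(h',\gamma')$. By (\ref{E}), the
sections, the connection and the product are characterized by
\begin{align}
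\ell(\gamma\exp_ix,\gamma'\exp_jx')
&=\ee^{2\pi\ii k(\la v_i,x\ra-\la v_j,x'\ra)}\,\ell(\gamma,\gamma')
\qquad\text{for }x-x'\in Q^\vee,\label{equiv}\\
\nabla\ell&=d\ell-2\pi\ii k\,\la v_i-v_j,f^{-1}df\ra\,\ell,\label{conn}\\
(\ell\cdot\ell')(\gamma,\gamma'')&=\ell(\gamma,\gamma')\,\ell'(\gamma',\gamma'').
\label{prod}
\end{align}

\begin{remark}
For $i=j$, the unit vectors in (\ref{L}) are the connection-preserving lifts of a
translation of $G_i/T$ to a line bundle. Such lifts form a central extension of
$G_i$, as in Kostant's prequantization \cite{K2}. These extensions play the role
of those glued together in ref.~\cite{M1}.
\end{remark}

\section{Gerbes on the quotients $G/Z$}

Let $Z$ be a subgroup of the center, $G'=G/Z$, and $H'$ the form induced by $H$ on
$G'$. Let $\Lambda=\{\lambda\in\Nt\mid\ee^\lambda\in Z\}$, so that
$Q^\vee\subset\Lambda\subset P^\vee$, and let $n_\lambda$ be the order of
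$\ee^\lambda$. The result of ref.~\cite{GR}, stated for all levels, is as follows.

\begin{theorem}
A gerbe of curvature $kH'$ over $G'$ exists if and only if $k$ is an integer and
\begin{equation}\label{level}
k\,n_\lambda\la\lambda,\lambda\ra\in2\NZ\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
In that case, formulae \textup{(\ref{eps})}, \textup{(\ref{star})} and
\textup{(\ref{quot})} below define such a gerbe, with the finite-dimensional
submersion $Y\to G'$ and the curving $B$. It is unique up to stable isomorphism
unless $G=Spin(4N)$ and $Z=\NZ_2\times\NZ_2$. There are then exactly two classes,
and the second is obtained by inserting the sign \textup{(\ref{sign})} in the
product.
\end{theorem}

We begin with the lifts. The next lemma is essentially contained in
refs.~\cite{K1} and \cite[Sect.~2]{M2}; we give a direct proof. Let
$c=s_1\cdots s_r$ be the product of the simple reflections.

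\begin{lemma}\label{cox}
The operator $S=(1-c)^{-1}$ on $\Nt$ exists, maps $Q^\vee$ onto $P^\vee$, and
satisfies
\begin{equation}\label{sym}
\la x,Sx'\ra+\la x',Sx\ra=\la x,x'\ra .
\end{equation}
There is a homomorphism $\lambda\mapsto w_\lambda$ from $\Lambda$ to the normalizer
of $T$ such that $w_\mu=\ee^{-S\mu}$ for $\mu\in Q^\vee$, and such that $\Lambda$
acts on $\CA$ by maps $x\mapsto w_\lambda x+\tau_\lambda$ with
$\tau_\lambda\in\lambda+Q^\vee$.
\end{lemma}

\begin{proof}
For the fundamental coweights $\varpi_j^\vee$ one has
\[
(1-c)\,\varpi_j^\vee=s_1\cdots s_{j-1}\,\alpha_j^\vee\ \in\
\alpha_j^\vee+\NZ\alpha_1^\vee+\dots+\NZ\alpha_{j-1}^\vee .
\]
Thus $1-c$ maps a basis of $P^\vee$ to a basis of $Q^\vee$. The transpose of $S$
is $(1-c^{-1})^{-1}=1-S$, which is (\ref{sym}).

Let $\dot c\in G$ represent $c$. Since $c$ fixes no nonzero vector, each of its
orbits on the roots sums to zero, and so contains a positive root that $c$ makes
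negative. A product of $r$ simple reflections has at most $r$ such roots. Hence
there are at most $r$ orbits. Each contributes at most one dimension to the fixed
space of $\Ad_{\dot c}$ in $\Ng\otimes\mathbb C$, and $\Nt$ contributes nothing. So
$\dot c$ is regular: $g_0\dot c\,g_0^{-1}=\ee^{x_0}$ for some $g_0\in G$ and some
$x_0$ in the interior of $\CA$. Put
\[
w_\lambda=g_0\,\ee^{-S\lambda}g_0^{-1}.
\]
This is a homomorphism. For $\mu\in Q^\vee$, the element $\ee^{-S\mu}$ is central
and so equals $w_\mu$. Conjugating the identity
$\ee^{-S\lambda}\dot c\,\ee^{S\lambda}=\ee^{-(1-c)S\lambda}\dot c
=\ee^{-\lambda}\dot c$ by $g_0$ gives
\[
w_\lambda\,\ee^{x_0}w_\lambda^{-1}=\ee^{x_0-\lambda}.
\]
Both $\ee^{x_0}$ and $\ee^{x_0-\lambda}$ have centralizer $T$. Hence $w_\lambda$
normalizes $T$, and $\tau_\lambda=x_0-w_\lambda x_0$ lies in $\lambda+Q^\vee$. The
maps $x\mapsto w_\lambda x+\tau_\lambda$ form an action of $\Lambda$ fixing $x_0$.
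They permute the alcoves because $\tau_\lambda\in P^\vee$, so they preserve $\CA$.
\end{proof}

We now let $\Lambda$ act on $\CG$. Write $w=w_\lambda$, $\tau=\tau_\lambda$ and
$v_{\lambda i}=wv_i+\tau$. Then $G_{\lambda I}=wG_Iw^{-1}$. The map
$(f,x)\mapsto(fw^{-1},wx+\tau)$ covers $g\mapsto\ee^\lambda g$ and pulls
$\beta_{\lambda i}$ back to $\beta_i$. Consequently
$F_{\lambda I}(\ee^\lambda g)=F_I(g)w^{-1}$, and the first of the formulae
\begin{equation}\label{action}
\lambda(i,g,h)=(\lambda i,\ \ee^\lambda g,\ hw^{-1}),\qquad\quad
(\lambda\ell)(w\gamma w^{-1},w\gamma'w^{-1})=\ell(\gamma,\gamma')
\end{equation}
defines an action on $Y$ preserving $B$. In the second formula, conjugation by $w$
is lifted to the universal covers. This formula respects (\ref{equiv}), since
\[
\la v_{\lambda i},wx\ra-\la v_{\lambda j},wx'\ra
=\la v_i,x\ra-\la v_j,x'\ra+\la\tau,w(x-x')\ra
\]
and the last term is an integer by (\ref{int}). It respects (\ref{conn}), since
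$v_{\lambda i}-v_{\lambda j}=w(v_i-v_j)$ and $f$ is replaced by $fw^{-1}$. It
clearly respects (\ref{prod}). As $\lambda\mapsto w_\lambda$ is a homomorphism, the
maps $L(y,y')\to L(\lambda y,\lambda y')$ form an action of $\Lambda$ that
preserves the metric, the connection and the product.

An element $\mu\in Q^\vee$ only multiplies $h$ by the central element
$\ee^{S\mu}$, so $E_{\mu y}=E_y$. Let $\sigma_\mu(y)\in L(y,\mu y)$ be the identity
map. In coordinates,
\begin{equation}\label{sigma}
\sigma_\mu(y)(\gamma\exp_i\xi,\gamma)=\ee^{2\pi\ii k\la v_i,\xi\ra}
\qquad\text{for }\xi\in S\mu+Q^\vee .
\end{equation}
This function is locally constant, so by (\ref{conn}) with $i=j$, the unit section
$\sigma_\mu$ is parallel over $Y$.

\begin{lemma}\label{inner}
For $\lambda\in\Lambda$, $\mu\in Q^\vee$ and $\ell\in L(y,y')$,
\[
\sigma_\mu(y)\cdot\mu\ell=\ell\cdot\sigma_\mu(y'),\qquad\quad
\lambda\sigma_\mu(y)=\ee^{-2\pi\ii k\la\lambda,S\mu\ra}\,\sigma_\mu(\lambda y).
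\]
\end{lemma}

\begin{proof}
Put $\xi=S\mu$. Since $w_\mu$ is central,
$(\mu\ell)(\gamma,\gamma')=\ell(\gamma,\gamma')$. By (\ref{equiv}), (\ref{prod})
and (\ref{sigma}), both sides of the first relation take the value
$\ee^{2\pi\ii k\la v_i,\xi\ra}\ell(\gamma,\gamma')$ at $(\gamma\exp_i\xi,\gamma')$.
For the second, evaluate at $(\exp_{\lambda i}(w\xi),1)$. There
$\lambda\sigma_\mu(y)$ equals $\ee^{2\pi\ii k\la v_i,\xi\ra}$, while
$\sigma_\mu(\lambda y)$ equals $\ee^{2\pi\ii k\la wv_i+\tau,\,w\xi\ra}$. The ratio
is $\ee^{-2\pi\ii k\la\tau,w\xi\ra}$. Now $\tau\in\lambda+Q^\vee$, and
$w\xi\in\xi+Q^\vee$ because $\ee^\xi$ is central. By (\ref{int}),
$\la\tau,w\xi\ra\equiv\la\lambda,S\mu\ra$ modulo $\NZ$.
\end{proof}

Assume now that (\ref{level}) holds. Choose a basis $\lambda_1,\dots,\lambda_r$ of
$\Lambda$ and positive integers $n_a$ such that the vectors $\mu_a=n_a\lambda_a$
form a basis of $Q^\vee$. Then $n_a=n_{\lambda_a}$. Define a bicharacter
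$\varepsilon:\Lambda\times\Lambda\to U(1)$ by
\begin{equation}\label{eps}
\varepsilon(\lambda_a,\lambda_b)=
\begin{cases}
\ee^{2\pi\ii k\la\lambda_a,S\lambda_b\ra}&\text{if }a<b,\\
1&\text{if }a\ge b.
\end{cases}
\end{equation}

\begin{lemma}\label{comm}
For $\lambda\in\Lambda$ and $\mu\in Q^\vee$, one has
$\ \varepsilon(\lambda,\mu)\,\varepsilon(\mu,\lambda)^{-1}
=\ee^{2\pi\ii k\la\lambda,S\mu\ra}$.
\end{lemma}

\begin{proof}
It suffices to take $\lambda=\lambda_a$ and $\mu=\mu_b$. For $a<b$ this is the
definition. For $a>b$ the left side is $\ee^{-2\pi\ii k\la\mu,S\lambda\ra}$, which
equals the right side by (\ref{sym}) and (\ref{int}). For $a=b$ the left side is
$1$, and $k\la\lambda,S\mu\ra=\frac12k\,n_a\la\lambda_a,\lambda_a\ra$ is an integer
by (\ref{sym}) and (\ref{level}).
\end{proof}

We can now form the quotient. Let $\widehat L$ be the line bundle with fibers
$L(y,\lambda y')$ over the covering space
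\[
\{(y,y',\lambda)\in Y\times Y\times\Lambda\mid\pi(y)=\ee^\lambda\pi(y')\}
\ \longrightarrow\ Y\times_{G'}Y ,
\]
whose sheets are permuted simply transitively by $Q^\vee$. Since $B$ is invariant,
$\widehat L$ has curvature $p_2^*B-p_1^*B$. Write its elements as $(\ell,\lambda)$.
For $\ell\in L(y,\lambda y')$ and $\ell'\in L(y',\lambda'y'')$, put
\begin{equation}\label{star}
(\ell,\lambda)*(\ell',\lambda')
=\big(\varepsilon(\lambda,\lambda')\;\ell\cdot\lambda\ell',\ \lambda+\lambda'\big).
\end{equation}
This twisted semidirect product is unitary and preserves the connection. It is
associative, because $\Lambda$ acts by automorphisms of $\CG$ and $\varepsilon$ is
a bicharacter. The elements $\hat\sigma_\mu(y)=(\sigma_\mu(y),\mu)$, which lie over
$(y,y)$, are central. Indeed, Lemma~\ref{inner} gives
\begin{align*}
\hat\sigma_\mu(y)*(\ell,\lambda)
&=\big(\varepsilon(\mu,\lambda)\;\ell\cdot\sigma_\mu(\lambda y'),\ \lambda+\mu\big),\\
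(\ell,\lambda)*\hat\sigma_\mu(y')
&=\big(\varepsilon(\lambda,\mu)\,\ee^{-2\pi\ii k\la\lambda,S\mu\ra}\;
\ell\cdot\sigma_\mu(\lambda y'),\ \lambda+\mu\big),
\end{align*}
and the right sides agree by Lemma~\ref{comm}. In particular, the multiplications
by $\hat\sigma_{\mu_1},\dots,\hat\sigma_{\mu_r}$ commute. They generate an action
of $Q^\vee$ on $\widehat L$ which covers the permutation of the sheets and
preserves the metric and the connection. So
\begin{equation}\label{quot}
L'=\widehat L/Q^\vee
\end{equation}
is a line bundle with connection over $Y\times_{G'}Y$, of curvature
$p_2^*B-p_1^*B$. By centrality, the product (\ref{star}) descends to it. Thus
$\CG'=(Y,B,L')$ is a gerbe of curvature $kH'$ over $G'$.

No other level is possible. Pulling back to $G$ shows that $k$ must be an integer,
and (\ref{level}) is forced by the next lemma, proved in Appendix~B.

\begin{lemma}\label{period}
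For every $\lambda\in\Lambda$, the number $\frac12n_\lambda\la\lambda,\lambda\ra$ is
a period of $H'$.
\end{lemma}

Finally we count the gerbes, as in refs.~\cite{FGK,GR}. Since
$\pi_1(G)=\pi_2(G)=0$, the classifying map of the covering $G\to G'$ induces an
isomorphism $H^2(Z,U(1))\cong H^2(G',U(1))$. A 2-cocycle on $Z$ corresponds to the
flat gerbe with submersion $G\to G'$, zero curving, trivial line bundle, and product
given by that cocycle. For cyclic $Z$ the group $H^2(Z,U(1))$ vanishes, so $\CG'$
is unique up to stable isomorphism. The only non-cyclic $Z$ is the center
$\NZ_2\times\NZ_2$ of $Spin(4N)$. If $z_1,z_2$ are its generators, then
$H^2(Z,U(1))=\NZ_2$ is generated by the bicharacter
\begin{equation}\label{sign}
\varepsilon_0(z_1^{m}z_2^{n},\,z_1^{m'}z_2^{n'})=(-1)^{mn'} .
\end{equation}
Tensoring $\CG'$ with the corresponding flat gerbe multiplies (\ref{star}) by
$\varepsilon_0(\ee^\lambda,\ee^{\lambda'})$ and gives the second class. This
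completes the proof of the Theorem.\hfill$\Box$

\section{Levels of the basic gerbes}

By (\ref{int}), $n_\lambda\la\lambda,\lambda\ra=\la n_\lambda\lambda,\lambda\ra$ is
an integer. Its parity depends only on $\ee^\lambda$, because $Q^\vee$ is an even
lattice. So the basic gerbe has $k=2$ if this integer is odd for some element of
$Z$, and $k=1$ otherwise. Replacing $\lambda$ by $m\lambda$ multiplies the integer
by $m^2/\gcd(m,n_\lambda)$, so for cyclic $Z$ it is enough to test a generator.
Inserting the lengths of the minuscule coweights gives the following table.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llccl}
\hline
$G$ & $Z$ & $\la\lambda,\lambda\ra$ & $n_\lambda\la\lambda,\lambda\ra$
& $k=2$ exactly when\\
\hline
$SU(N)$, $N=nm$ & $\NZ_n$ & $m^2(N-1)/N$ & $m(N-1)$ & $n$ even, $m$ odd\\
$Spin(2r+1)$ & $\NZ_2$ & $1$ & $2$ & never\\
$Sp(2r)$ & $\NZ_2$ & $r/2$ & $r$ & $r$ odd\\
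$Spin(2r)$ & $\NZ_2$ (vector) & $1$ & $2$ & never\\
$Spin(2r)$, $r$ odd & $\NZ_4$ & $r/4$ & $r$ & always\\
$Spin(2r)$, $r$ even & $\NZ_2$ (spinor) & $r/4$ & $r/2$ & $r/2$ odd\\
$E_6$ & $\NZ_3$ & $4/3$ & $4$ & never\\
$E_7$ & $\NZ_2$ & $3/2$ & $3$ & always\\
\hline
\end{tabular}
\end{center}

\noindent
For $r$ even, the full center of $Spin(2r)$ is the union of the vector subgroup and
the two spinor subgroups, so it requires $k=2$ exactly when $r/2$ is odd. These are
the values of refs.~\cite{FGK,GR}.

\section{Conclusions}

Every gerbe of curvature $kH'$ over $G/Z$ is, up to stable isomorphism, the
quotient of a twisted semidirect product of the gerbe over $G$ with the lattice
$\Lambda$. The construction uses a Coxeter element and a basis of $\Lambda$
adapted to $Q^\vee$. The condition (\ref{level}) on the level enters it only once,
in the diagonal case of Lemma~\ref{comm}. The classification of simple groups is
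needed only to tabulate the levels and to name the groups with non-cyclic center.

\section*{Appendix A}

\noindent\textbf{Proof of Lemma \ref{curving}.}
Let $x_1\in\bigcap_{i\in I}\CA_i$ lie in the open face with vertex set
$J\supset I$. Since $\Ng=(\Ad_{\ee^{-x_1}}-1)\Ng\oplus\Ng_J$, the map
$(h,X)\mapsto g=h\,\ee^{x_1}\ee^Xh^{-1}$ is a submersion on $G\times U$, for a small
ball $U$ around $0$ in $\Ng_J$. Near $0$, the set $\CA-x_1$ coincides with a Weyl
chamber of $G_J$. So every $X\in U$ equals $\Ad_\gamma(x-x_1)$ with $\gamma\in G_J$
and $x\in\CA$ close to $x_1$, and $h\gamma$ is a frame of $g$. It follows that
$\CO_I$ is open and that $F_I(g)=hG_I$ is smooth. For $i\in I$, the deformation
\[
R_t(f\ee^xf^{-1})=f\,\ee^{v_i+t(x-v_i)}f^{-1},\qquad0\le t\le1,
\]
of $\CO_i$ is smooth as well. In these coordinates it equals
$h\,\ee^{v_i+t(x_1-v_i)}\ee^{tX}h^{-1}$, because $G_J$ centralizes the exponentials
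of all points of the closed face.

Let $q(f,x)=f\ee^xf^{-1}$. Applying (\ref{PW}) to $f\cdot\ee^x$ and then to
$(f\ee^x)\cdot f^{-1}$ gives
\[
q^*H=d\big(\tfrac12\la\Ad_{\ee^x}\theta,\theta\ra-\la dx,\theta\ra\big)=d\beta_i .
\]
The deformation $R_t$ lifts to $(f,x)\mapsto(f,v_i+t(x-v_i))$. Let $K$ denote the
homotopy operators of both deformations, so that $dK+Kd=1-R_0^*$ and $q^*K=Kq^*$.
The form $R_0^*\beta_i=\frac12\la\Ad_{\ee^{v_i}}\theta,\theta\ra$ is invariant and
horizontal for the right action of $G_i$. It therefore comes from a form
$\bar\beta_i$ on $G/G_i$. Set $B_i=KH+F_i^*\bar\beta_i$. Since $\beta_i$ contains no
$dx$, we have $K\beta_i=0$, and
\[
q^*B_i=Kd\beta_i+R_0^*\beta_i=\beta_i .
\]
Then $q^*dB_i=q^*H$, and hence $dB_i=H$.\hfill$\Box$

\section*{Appendix B}

\noindent\textbf{Proof of Lemma \ref{period}.}
Let $n=n_\lambda$. The loop $t\mapsto\ee^{tn\lambda}$, $t\in\NR/\NZ$, bounds a smooth
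disc $u:D\to G$. Consider the solid torus
\[
\Psi:(\NR/\NZ)\times D\to G',\qquad\Psi(s,p)=\ee^{s\lambda}u(p)\,Z .
\]
Its boundary $(s,t)\mapsto\ee^{(s+nt)\lambda}Z$ factors through a circle. As
$H_2(S^1)=0$, we can complete $\Psi$ to a 3-cycle by a smooth chain that also factors
through this circle, and on which $H'$ therefore vanishes. By (\ref{PW}) and Stokes'
theorem, the period of $H'$ on this cycle is
\[
\int\Psi^*H'=\tfrac12\int_{(\NR/\NZ)\times\partial D}\la\lambda\,ds,\,du\,u^{-1}\ra
=\pm\tfrac12\,n\,\la\lambda,\lambda\ra ,
\]
the sign depending on the orientation.\hfill$\Box$

\end{document}
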